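\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\undH}{\underline{\mathbf{H}}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\hatN}{\widehat{\mathbf{N}}}
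\newcommand{\hatA}{\widehat{A}}
\newcommand{\tilK}{\widetilde{K}}
\newcommand{\tilA}{\widetilde{A}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\grdim}{grdim}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Atoms and shells in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every simple Lie algebra we determine the dominant weights at which all the atomic polynomials of Lascoux and Lecouvey--Lenart are positive. Every spherical Kazhdan--Lusztig element has an atomic decomposition if the Dynkin diagram has no branch node, and almost none has one in types $D$ and $E$. We repair this failure by hollowing out an explicit family of atoms, and obtain a positive decomposition into multiplicity-free pieces for all types and all highest weights. The proofs are uniform, and they also give atomic decompositions in affine type $A$.
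\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\frg$ be a simple complex Lie algebra and let $V(\lam)$ be its irreducible module of highest weight $\lam$. For a dominant weight $\mu$, the Kostka--Foulkes polynomial $K_{\lam,\mu}(q)$ is Lusztig's $q$-analogue of $\dim V(\lam)_\mu$. It is the Poincar\'e polynomial of the Brylinski filtration \cite{Bry,Bro93}. It also expresses the Kazhdan--Lusztig basis of the spherical Hecke algebra in the standard basis \cite{Lus,Kat}:
\[\undH_\lam=\sum_{\mu\leq\lam}K_{\lam,\mu}(q)\,\bfH_\mu .\]
Between these two bases lies the \emph{atomic basis} $\{\bfN_\lam\}$. This basis and the \emph{atomic polynomials} $A_{\lam,\mu}(q)$ are defined by
\begin{equation}\label{eq:intro}
\bfN_\lam=\sum_{\mu\leq\lam}q^{\langle\lam-\mu,\rho^\vee\rangle}\,\bfH_\mu,\qquad
\undH_\lam=\sum_{\mu\leq\lam}A_{\lam,\mu}(q)\,\bfN_\mu ,
\end{equation}
where all sums run over dominant weights. One says that $\undH_\lam$ has an \emph{atomic decomposition} if $A_{\lam,\mu}(q)\in\bbN[q]$ for all $\mu$. In this paper we treat two questions, for all $\frg$ at once.
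\begin{enumerate}
\item For which $\mu$ are all the polynomials $A_{\lam,\mu}(q)$ positive, and what do they count?
\item What should replace the atoms when they are not positive?
\end{enumerate}

\subsection*{Atoms and charge}

In type $A$ the atomic decomposition was discovered by Lascoux \cite{Las}, and a complete proof was given by Shimozono \cite{Shi}. Brockman and Haiman related it to nilpotent orbit varieties \cite{BH}. Further proofs use crystals \cite{LL,Pat} or the pre-canonical bases of \cite{LPP}, whose positivity in type $A$ was recently established by Plaza and Sagurie \cite{PS}.

Lecouvey and Lenart \cite{LL} posed the problem in arbitrary type. They proved positivity at $q=1$ in types $B$, $C$ and $D$ when the rank is large with respect to $\lam$, and conjectured a graded version. At $q=1$ the problem concerns the polytope expansion of characters \cite{Wal}, whose positivity was claimed in \cite{Sch}. A counterexample in type $D_4$ appears in \cite{LL}.

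Outside type $A$, the literature that we know of treats all highest weights only in rank two: see \cite{BBP} for $C_2$ and \cite{MPR} for $G_2$. Our starting point is the work of Patimo and Torres \cite{PT}. They cut the crystals of type $C_2$ first into preatoms and then into atoms. They then construct a charge statistic that differs from $\langle\lam-\wt(T),\rho^\vee\rangle$ by a constant on each atom. We show to what extent this picture holds in general.

\subsection*{Results}

\subsubsection*{Forks}

Write $\mu_i=\langle\mu,\alpha_i^\vee\rangle$. In types $D$ and $E$, let $b$ be the branch node of the Dynkin diagram. We call a dominant weight $\mu$ a \emph{fork} if $\mu_b=1$ and no neighbour $j$ of $b$ with $\mu_j>0$ is adjacent to a node $k$ with $\mu_k=0$. In the other types there are no forks. The following combines Theorem~\ref{thm:atoms} with Propositions~\ref{prop:neg1} and~\ref{prop:neg2}.

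\begin{maintheorem}\label{thmA}
Let $\mu$ be a dominant weight. Then $A_{\lam,\mu}(q)\in\bbN[q]$ for all $\lam$ if and only if $\mu$ is not a fork. In particular, every $\undH_\lam$ has an atomic decomposition in types $A_n$, $B_n$, $C_n$, $F_4$ and $G_2$. In types $D_n$ and $E_n$, the element $\undH_\lam$ has no atomic decomposition as soon as $\lam_b\geq5$.
\end{maintheorem}

\subsubsection*{Shells, preatoms and charge}

Thus failure is the rule in types $D$ and $E$. Nevertheless, it can be corrected in the same way for all $\lam$. Fix an end node $\ell$ of the diagram adjacent to $b$, and set
\begin{equation}\label{eq:hatN}
\hatN_\nu=\begin{cases}\bfN_\nu-q\,\bfN_{\nu-\alpha_\ell}&\text{if $\nu-\alpha_\ell$ is a fork},\\ \bfN_\nu&\text{otherwise.}\end{cases}
\end{equation}
In the first case we call $\hatN_\nu$ a \emph{shell}. It is the sum of the terms $q^{\langle\nu-\mu,\rho^\vee\rangle}\bfH_\mu$ with $\mu\leq\nu$ and $\mu\not\leq\nu-\alpha_\ell$, so it is positive and multiplicity-free, like an atom. If there is no branch node, we set $\hatN_\nu=\bfN_\nu$. Let $\theta$ be the highest root. Our main result is the following (cf.\ Theorems~\ref{thm:shells} and~\ref{thm:preatoms}).

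\begin{maintheorem}\label{thmB}
For every $\frg$ and every dominant $\lam$, the element $\undH_\lam$ is an $\bbN[q]$-linear combination of the $\hatN_\nu$. If the rank is at least two, so is $\undH_{\lam+\theta}-q\,\undH_\lam$.
\end{maintheorem}

In type $C_2$ the elements $\undH_{\lam+\theta}-q\,\undH_\lam$ are graded characters of the preatoms of \cite{PT}. It follows from Theorem~\ref{thmB} that every charge statistic, in every type, has the shape found there, for a suitable partition of the crystal into atoms and shells (Corollary~\ref{cor:charge}).

\subsubsection*{Atoms as generators of a free module}

Let $\frn$ be the nilradical of a Borel subalgebra. The coordinates $x_i\in\bbC[\frn]$ attached to the simple roots are $\frn$-invariant, so the space of covariants
\[M(\lam)=(V(\lam)\otimes\bbC[\frn])^{\frn}\]
is a module over the polynomial ring $S$ that they generate.

\begin{maintheorem}\label{thmC}
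The $S$-module $M(\lam)$ is free for all $\lam$ if and only if the Dynkin diagram has no branch node. In that case $A_{\lam,\mu}(q)$ counts the basis elements of weight $\mu$ by degree.
\end{maintheorem}

The idea behind the positivity statements is the following. The weights $\mu+\beta$ covering $\mu$ in the dominance order give monomials $x^\beta$ in disjoint sets of variables, and these cut out a complete intersection in the Springer resolution. Most line bundles in its Koszul resolution are not dominant. We show that they still satisfy Broer's vanishing criterion \cite{Bro93,Bro97}, unless three covers meet at a branch node. The same argument, combined with a vanishing theorem of Slofstra \cite{Slo}, extends Lascoux's theorem to $\widehat{\mathfrak{sl}}_n$ at every positive level (Theorem~\ref{thm:affine}).

Two things are not done here. Our partitions of the crystal come from a counting argument, and we do not describe them by crystal operators. Also, in types $D$ and $E$ we do not list the weights with $\lam_b\leq4$ for which shells can be avoided.

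\section{The root system and the atomic polynomials}

\subsection{The dominance order}

Let $X$ be the weight lattice, $X_+$ the set of dominant weights and $W$ the Weyl group. Let $Q_+$ be the monoid generated by the simple roots $\alpha_i$. For $\nu,\zeta\in X$ we write $\nu\leq\zeta$ if $\zeta-\nu\in Q_+$. For $\eta=\sum c_i\alpha_i$ we set $\hgt(\eta)=\sum c_i=\langle\eta,\rho^\vee\rangle$ and $\supp(\eta)=\{i\mid c_i\neq0\}$. For a set of nodes $U$, let $\alpha_U=\sum_{i\in U}\alpha_i$.

If $\zeta=\nu+\sum c_i\alpha_i$ and $\zeta'=\nu+\sum c'_i\alpha_i$, we put $\zeta\wedge\zeta'=\nu+\sum\min(c_i,c_i')\alpha_i$. The next two lemmas collect standard facts, cf.\ \cite{Ste}.

\begin{lemma}\label{lem:star}
\leavevmode
\begin{enumerate}
\item If $\zeta,\zeta'\geq\nu$ are dominant, then so is $\zeta\wedge\zeta'$. Hence for each $\nu\in X$ there is a least dominant weight $\nu^*\geq\nu$.
\item If $\nu_i<0$, then $(\nu+\alpha_i)^*=\nu^*$.
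\item Let $\mu\leq\zeta$ be dominant. If $\mu_k=0$ and $k$ is adjacent to a node of $\supp(\zeta-\mu)$, then $k\in\supp(\zeta-\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$ and assume $c_i\leq c_i'$. Then $\zeta\wedge\zeta'$ is obtained from $\zeta$ by subtracting simple roots other than $\alpha_i$, so $(\zeta\wedge\zeta')_i\geq\zeta_i\geq0$. Since $\nu+2m\rho$ is dominant for large $m$, this proves (1). If $\nu_i<0$, then $i\in\supp(\zeta-\nu)$ for every dominant $\zeta\geq\nu$, which gives (2). In (3) we would otherwise have $\zeta_k<0$.
\end{proof}

\begin{definition}
For $\mu\in X_+$, let $C(\mu)$ be the set of those $\beta\in Q_+$ such that $\mu+\beta$ covers $\mu$ in the poset $X_+$. We call its elements the \emph{covers} at $\mu$.
\end{definition}

By \cite[Corollary 2.7]{Ste}, every cover is a positive root.

\begin{lemma}\label{lem:disjoint}
Let $\beta\in C(\mu)$ and let $\zeta\geq\mu$ be dominant. If $\supp(\zeta-\mu)$ meets $\supp(\beta)$, then $\zeta\geq\mu+\beta$. In particular, distinct covers at $\mu$ have disjoint supports.
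\end{lemma}

\begin{proof}
The weight $\zeta\wedge(\mu+\beta)$ is dominant, strictly larger than $\mu$, and at most $\mu+\beta$. So it equals $\mu+\beta$.
\end{proof}

\subsection{Kostka--Foulkes and atomic polynomials}

A \emph{partition} of $\eta$ is a multiset of positive roots, its \emph{parts}, with sum $\eta$. Let
\[\calP(\eta)=\sum_{\text{partitions of }\eta}\ \prod_{\text{parts }\gamma}t^{\hgt(\gamma)-1}.\]
For $\lam\in X_+$ and $w\in W$, put $\epsilon_w=\lam+\rho-w(\lam+\rho)\in Q_+$. For any $\nu\in X$, dominant or not, we define
\begin{equation}\label{eq:kostant}
\tilK_{\lam,\nu}(t)=\sum_{w\in W}\sgn(w)\,t^{\hgt(\epsilon_w)}\,\calP(\lam-\nu-\epsilon_w).
\end{equation}
This vanishes unless $\nu\leq\lam$. For dominant $\mu$, Lusztig's definition of the Kostka--Foulkes polynomial reads $\tilK_{\lam,\mu}(t)=t^{\hgt(\lam-\mu)}K_{\lam,\mu}(t^{-1})$.

As in \cite{LL}, we set $\tilA_{\lam,\mu}(t)=t^{\hgt(\lam-\mu)}A_{\lam,\mu}(t^{-1})$ if $\mu\leq\lam$, and $\tilA_{\lam,\mu}=A_{\lam,\mu}=0$ otherwise. Then \eqref{eq:intro} is equivalent to the triangular system
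\begin{equation}\label{eq:KA}
\tilK_{\lam,\mu}=\sum_{\zeta\in X_+,\ \zeta\geq\mu}\tilA_{\lam,\zeta}\qquad(\mu\in X_+).
\end{equation}

\section{Good families and forks}

\subsection{Good families}

\begin{definition}
A weight $\nu$ is \emph{almost dominant} if $\langle\nu,\gamma^\vee\rangle\geq-1$ for every positive root $\gamma$.

A \emph{family} at $\mu\in X_+$ is a set $F\subset Q_+\setminus\{0\}$ whose elements have pairwise disjoint supports, and such that $\mu+\beta$ is dominant for each $\beta\in F$. For $J\subset F$ we write $\beta_J=\sum_{\beta\in J}\beta$. The family is \emph{good} if $\mu+\beta_J$ is almost dominant for every $J\subset F$. Finally, we set
\[R(\mu,F)=\{\zeta\in X_+\mid \zeta\geq\mu\text{ and }\zeta\not\geq\mu+\beta\text{ for all }\beta\in F\}.\]
\end{definition}

By Lemma~\ref{lem:disjoint} the set $C(\mu)$ is a family, and clearly $R(\mu,C(\mu))=\{\mu\}$.

\begin{lemma}\label{lem:inclexcl}
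For every family $F$ at $\mu$ we have
\[\sum_{J\subset F}(-1)^{|J|}\tilK_{\lam,(\mu+\beta_J)^*}=\sum_{\zeta\in R(\mu,F)}\tilA_{\lam,\zeta}.\]
\end{lemma}

\begin{proof}
Let $\zeta\geq\mu$ be dominant. Since the supports are disjoint, we have $\zeta\geq(\mu+\beta_J)^*$ if and only if $\zeta\geq\mu+\beta$ for all $\beta\in J$. Now substitute \eqref{eq:KA} in the left hand side and apply inclusion--exclusion.
\end{proof}

\begin{example}
In type $A_3$ the covers at $\varpi_2$ are $\alpha_1$ and $\alpha_3$. The weight $\varpi_2+\alpha_1+\alpha_3$ has coordinates $(2,-1,2)$, so it is almost dominant without being dominant. In type $D_4$ the covers at $\varpi_2$ are $\alpha_1,\alpha_3,\alpha_4$. Adding all three gives $(2,-2,2,2)$, so this family is not good.
\end{example}

The next proposition shows that this is essentially the only obstruction.

\begin{proposition}\label{prop:key}
Let $J$ be a family of positive roots at $\mu$ such that $\mu+\beta_J$ is not almost dominant. Then the Dynkin diagram has a branch node $b$, we have $\mu_b=1$, and three elements $\beta\in J$ satisfy $\langle\beta,\alpha_b^\vee\rangle<0$.
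\end{proposition}

\begin{proof}
Choose a positive root $\gamma$ with $\langle\mu+\beta_J,\gamma^\vee\rangle\leq-2$. Put $m=\langle\mu,\gamma^\vee\rangle$ and $n_\beta=\langle\beta,\gamma^\vee\rangle$. Since $\mu$ and all the $\mu+\beta$ are dominant, we have
\begin{equation}\label{eq:mn}
m\geq0,\qquad n_\beta\geq-m,\qquad m+\sum_{\beta\in J}n_\beta\leq-2.
\end{equation}

Let $J^-=\{\beta\in J\mid n_\beta<0\}$. Two positive roots with disjoint supports have non-positive inner product. Hence $J^-\cup\{\gamma\}$ is a set of positive roots with pairwise non-positive inner products. Such a set is linearly independent, and at most three edges of its Coxeter graph, counted with multiplicity, meet at any vertex \cite[\S\S10.1, 11.4]{Hum}. There are at least $|n_\beta|$ edges between $\gamma$ and $\beta$, so
\[\sum_{\beta\in J^-}|n_\beta|\leq3.\]
Thus \eqref{eq:mn} gives $m\leq1$. The value $m=0$ is impossible, since then all $n_\beta\geq0$. So $m=1$, and $J^-$ consists of three roots with $n_\beta=-1$.

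Write $\gamma^\vee=\sum c_j\alpha_j^\vee$. As $\sum c_j\mu_j=1$, there is a single node $b$ with $c_b\mu_b\neq0$, and $\mu_b=1$. For any other $j$ with $c_j>0$ we have $\mu_j=0$, and therefore $\langle\beta,\alpha_j^\vee\rangle\geq0$ for all $\beta\in J$. It follows that $\langle\beta,\alpha_b^\vee\rangle<0$ for the three roots $\beta\in J^-$. Each of their supports contains a neighbour of $b$. The supports are disjoint, so $b$ has three neighbours.
\end{proof}

\subsection{Covers at a branch node}

\begin{lemma}\label{lem:covers}
Let $\frg$ be of type $D$ or $E$. Let $\mu\in X_+$ with $\mu_b=1$, and put $Z=\{i\mid\mu_i=0\}$. The covers at $\mu$ are
\begin{itemize}
\item the roots $\alpha_U$, where $U$ is a connected component of $Z$;
\item the simple roots $\alpha_j$, where neither $j$ nor any of its neighbours lies in $Z$.
\end{itemize}
Three of them pair negatively with $\alpha_b^\vee$ if and only if $\mu$ is a fork.
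\end{lemma}

\begin{proof}
Since $b\notin Z$, each component $U$ is a path inside one arm of the diagram. So $\langle\alpha_U,\alpha_i^\vee\rangle\geq0$ for $i\in Z$, and $\langle\alpha_U,\alpha_i^\vee\rangle\geq-1$ for all $i$. Hence $\mu+\alpha_U$ is dominant, and $\alpha_U$ is a cover by Lemma~\ref{lem:star}(3). The listed simple roots are clearly covers. By Lemma~\ref{lem:star}(3) again, the support of any cover meets the support of a listed root. So the list is complete by Lemma~\ref{lem:disjoint}.

A listed root pairs negatively with $\alpha_b^\vee$ exactly when its support contains a neighbour of $b$, and it cannot contain two. A neighbour $j$ lies in no support exactly when $\mu_j>0$ and $j$ is adjacent to $Z$. This proves the last claim.
\end{proof}

Recall that $\ell$ is an end node adjacent to $b$. If $\mu$ is a fork, then $\alpha_\ell\in C(\mu)$ by Lemma~\ref{lem:covers}.

\begin{definition}\label{def:F}
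For $\mu\in X_+$ we define $F(\mu)$ as follows.
\begin{enumerate}
\item If $\mu$ is not a fork, then $F(\mu)=C(\mu)$.
\item If $\mu$ is a fork, $\mu_\ell=0$, and $\mu_j>0$ for the other two neighbours $j$ of $b$, then $F(\mu)=(C(\mu)\setminus\{\alpha_\ell\})\cup\{\alpha_\ell+\alpha_b\}$.
\item For all other forks, $F(\mu)=C(\mu)\setminus\{\alpha_\ell\}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:F}
The set $F(\mu)$ is a good family at $\mu$, and
\[R(\mu,F(\mu))=\begin{cases}\{\mu,\mu+\alpha_\ell\}&\text{if $\mu$ is a fork},\\ \{\mu\}&\text{otherwise.}\end{cases}\]
\end{proposition}

\begin{proof}
If $\mu$ is not a fork, this follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:covers}.

Let $\mu$ be a fork. In case (2) the weight $\mu+\alpha_\ell+\alpha_b$ is dominant and no cover has $b$ in its support. So $F(\mu)$ is a family of positive roots in both cases. Only two of its elements pair negatively with $\alpha_b^\vee$, hence it is good by Proposition~\ref{prop:key}.

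Clearly $\mu$ and $\mu+\alpha_\ell$ lie in $R(\mu,F(\mu))$. Conversely, let $\zeta$ lie in this set and put $U=\supp(\zeta-\mu)$. By Lemma~\ref{lem:disjoint}, $U$ misses the support of every cover other than $\alpha_\ell$. In particular $U\cap Z\subset\{\ell\}$.

Suppose that $U$ contains a node $j\neq\ell$. Then $j\notin Z$ and $\alpha_j$ is not a cover, so $j$ has a neighbour in $Z$. Every such neighbour lies in $U$ by Lemma~\ref{lem:star}(3), and so equals $\ell$. It follows that $j=b$, that we are in case (2), and that $\zeta\geq\mu+\alpha_\ell+\alpha_b$. This is a contradiction. Hence $\zeta=\mu+k\alpha_\ell$, and $\zeta_b=1-k$ forces $k\leq1$.
\end{proof}

\section{Covariants on the nilradical}

\subsection{Cohomology at almost dominant weights}

Let $\frb=\mathfrak h\oplus\frn$ be the Borel subalgebra corresponding to the positive roots. Choose root vectors $e_\alpha\in\frn$ and let $x_\alpha\in\frn^*$ be the dual basis. Thus $x_\alpha$ has weight $-\alpha$, and $\bbC[\frn]$ is the polynomial ring in the $x_\alpha$. The functions $x_i=x_{\alpha_i}$ vanish on $[\frn,\frn]$, so they are $\frn$-invariant. For $\eta=\sum c_i\alpha_i\in Q_+$ we write $x^\eta=\prod x_i^{c_i}$.

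Fix $\lam\in X_+$ and put
\[E=V(\lam)\otimes\bbC[\frn],\qquad \sfH^k_\nu=H^k(\frn,E)_\nu,\qquad M_\nu=\sfH^0_\nu ,\]
where the subscript denotes a weight space. Then $M(\lam)=\bigoplus_\nu M_\nu$, and $M_\nu=0$ unless $\nu\leq\lam$.

We say that a cochain of weight $\nu$ and polynomial degree $d$ has \emph{depth} $\hgt(\lam-\nu)-d$. Multiplication by $x_i$ preserves the depth. We write $\grdim$ for the graded dimension with respect to depth, in the variable $t$. The complex $\bigwedge\frn^*\otimes E$ has finite-dimensional weight spaces, and Weyl's character formula gives
\begin{equation}\label{eq:euler}
\sum_k(-1)^k\grdim\sfH^k_\nu=\tilK_{\lam,\nu}\qquad(\nu\in X).
\end{equation}

The only deep result that we need in finite type is the following.

\begin{theorem}[{Broer \cite[Theorem 2.4]{Bro93}}]\label{thm:broer}
If $\mu$ is dominant, then $\sfH^k_\mu=0$ for all $k>0$.
\end{theorem}

Broer states this as $H^k(G\times_B\frn,\calO(\mu))=0$ for $k>0$. Here $G\supset B$ are the simply connected group of $\frg$ and its Borel subgroup, and $\calO(\mu)$ is induced by the character $-\mu$ of $B$. The two forms are equivalent, because $\sfH^k_\mu\cong(V(\lam)\otimes H^k(G\times_B\frn,\calO(\mu)))^G$ by \cite{Bot}.

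The next lemma is also due to Broer in substance \cite{Bro93,Bro97}; see also \cite[Theorem 1.2]{Pan}. We include a proof that applies in affine type as well.

\begin{lemma}\label{lem:almost}
Let $\nu\in X$.
\begin{enumerate}
\item Multiplication by $x^{\nu^*-\nu}$ is an isomorphism $M_{\nu^*}\to M_\nu$.
\item If $\nu$ is almost dominant, then $\sfH^k_\nu=0$ for $k>0$, and
$\grdim M_\nu=\tilK_{\lam,\nu}=\tilK_{\lam,\nu^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\hgt(\nu^*-\nu)$. For dominant $\nu$ we apply Theorem~\ref{thm:broer} and \eqref{eq:euler}. Otherwise choose $i$ with $\nu_i<0$, and recall that $(\nu+\alpha_i)^*=\nu^*$.

The kernel $\frn_i\subset\frn$ of $x_i$ is the nilradical of a minimal parabolic subalgebra $\mathfrak p_i$. We have an exact sequence of $\frn$-modules
\begin{equation}\label{eq:ses}
0\longrightarrow E\xrightarrow{\ x_i\ }E\longrightarrow E_i\longrightarrow0,\qquad E_i=V(\lam)\otimes\bbC[\frn_i].
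\end{equation}
Now $E_i$ is a $\mathfrak p_i$-module. Under the copy of $\mathfrak{sl}_2$ attached to $\alpha_i$, both $E_i$ and the groups $H^k(\frn_i,E_i)$ are sums of finite-dimensional modules. For any such module $L$, the weights of $H^0(\bbC e_{\alpha_i},L)$ pair with $\alpha_i^\vee$ to at least $0$, and those of $H^1(\bbC e_{\alpha_i},L)$ to at most $-2$.

In particular $H^0(\frn,E_i)_\nu=0$. So $x_i:M_{\nu+\alpha_i}\to M_\nu$ is bijective, and (1) follows.

If $\nu$ is almost dominant, then $\nu_i=-1$. The Hochschild--Serre spectral sequence of the ideal $\frn_i\subset\frn$ now shows that $H^k(\frn,E_i)_\nu=0$ for all $k$. By \eqref{eq:ses}, the map $x_i:\sfH^k_{\nu+\alpha_i}\to\sfH^k_\nu$ is bijective for all $k$. Moreover, $\nu+\alpha_i=s_i(\nu)$ is almost dominant, since $s_i$ permutes the positive roots other than $\alpha_i$. We conclude by induction and \eqref{eq:euler}.
\end{proof}

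\subsection{The Koszul complex of a good family}

For a family $F$, let $\calO_F=\bbC[\frn]/(x^\beta\mid\beta\in F)$. This is a graded $\frb$-module.

\begin{theorem}\label{thm:koszul}
Let $F$ be a good family at $\mu$. Then the natural map
\[M_\mu\Big/\sum_{\beta\in F}x^\beta M_{\mu+\beta}\longrightarrow(V(\lam)\otimes\calO_F)^\frn_\mu\]
is an isomorphism, and both sides have graded dimension $\sum_{\zeta\in R(\mu,F)}\tilA_{\lam,\zeta}$.
\end{theorem}

\begin{proof}
The $x^\beta$ are non-constant monomials in disjoint sets of variables, so they form a regular sequence in $\bbC[\frn]$. They are also $\frn$-invariant weight vectors. Their Koszul complex is therefore an exact sequence of graded $\frb$-modules
\[0\to L_{|F|}\to\cdots\to L_1\to L_0\to V(\lam)\otimes\calO_F\to0,\qquad L_p=\bigoplus_{J\subset F,\ |J|=p}E\otimes\bbC x^{\beta_J}.\]

Call a module $L$ \emph{acyclic} if $H^k(\frn,L)_\mu=0$ for all $k>0$. We have
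\[H^k(\frn,E\otimes\bbC x^{\beta_J})_\mu\cong\sfH^k_{\mu+\beta_J},\]
compatibly with the depth. As $F$ is good, every $L_p$ is acyclic by Lemma~\ref{lem:almost}(2).

Cut the complex into short exact sequences. The quotient of an acyclic module by an acyclic submodule is acyclic. So, starting from the left, we see that all the terms of these sequences are acyclic. Hence the functor $H^0(\frn,-)_\mu$ keeps them exact, and we obtain an exact sequence
\[0\to M_{\mu+\beta_F}\to\cdots\to\bigoplus_{\beta\in F}M_{\mu+\beta}\to M_\mu\to(V(\lam)\otimes\calO_F)^\frn_\mu\to0 .\]
This proves the first claim. By Lemma~\ref{lem:almost}(2), the last term has graded dimension $\sum_J(-1)^{|J|}\tilK_{\lam,(\mu+\beta_J)^*}$. The second claim now follows from Lemma~\ref{lem:inclexcl}.
\end{proof}

\section{The atomic and preatomic decompositions}

\begin{definition}
For $\lam,\mu\in X_+$, let $\hatA_{\lam,\mu}(q)\in\bbN[q]$ be the Hilbert series of $(V(\lam)\otimes\calO_{F(\mu)})^\frn_\mu$ with respect to the polynomial degree.
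\end{definition}

Geometrically, this is the graded multiplicity of $V(\lam)^*$ in the sections of $\calO(\mu)$ on the subscheme $G\times_B\operatorname{Spec}\calO_{F(\mu)}$ of the Springer resolution.

\subsection{Atoms}

\begin{theorem}\label{thm:atoms}
For all $\lam,\mu\in X_+$ we have
\[\hatA_{\lam,\mu}(q)=\begin{cases}A_{\lam,\mu}(q)+q\,A_{\lam,\mu+\alpha_\ell}(q)&\text{if $\mu$ is a fork},\\ A_{\lam,\mu}(q)&\text{otherwise.}\end{cases}\]
In particular, $A_{\lam,\mu}(q)\in\bbN[q]$ whenever $\mu$ is not a fork.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:koszul} to the good family of Proposition~\ref{prop:F}. To pass from depth to degree, substitute $t=q^{-1}$ and multiply by $q^{\hgt(\lam-\mu)}$. This turns $\tilA_{\lam,\zeta}(t)$ into $q^{\hgt(\zeta-\mu)}A_{\lam,\zeta}(q)$.
\end{proof}

\begin{corollary}\label{cor:stable}
The element $\undH_\lam$ has an atomic decomposition for all $\lam$ in types $A_n$, $B_n$, $C_n$, $F_4$ and $G_2$. It has one in type $D_n$ if $\lam$ is a partition of size at most $n-3$.
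\end{corollary}

\begin{proof}
Only the last claim needs an argument. Let $\mu\leq\lam$ be a fork. In the standard coordinates, the first $n-2$ entries of $\mu$ are positive integers. Their sum is at most the size of $\lam$, which is impossible.
\end{proof}

It follows that the decompositions of crystals constructed in \cite{LL} in the stable range carry a statistic that makes them $t$-atomic in the sense of that paper. This is the existence part of the conjecture made there.

\begin{theorem}\label{thm:free}
If no fork lies below $\lam$, then $M(\lam)$ is a free $S$-module. Whenever $M(\lam)$ is free, the elements of a homogeneous basis have dominant weights, and $A_{\lam,\mu}(q)$ counts those of weight $\mu$ by degree.
\end{theorem}

\begin{proof}
Let $\overline M=M(\lam)/\sum_ix_iM(\lam)$. By Lemma~\ref{lem:almost}(1), we have $\overline M_\nu=0$ unless $\nu$ is dominant. Let $\mu$ be dominant and put $\zeta=(\mu+\alpha_i)^*$. Then $x_iM_{\mu+\alpha_i}=x^{\zeta-\mu}M_\zeta$, and $\zeta\geq\mu+\beta$ for some cover $\beta$. Hence
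\begin{equation}\label{eq:generators}
\overline M_\mu=M_\mu\Big/\sum_{\beta\in C(\mu)}x^\beta M_{\mu+\beta}.
\end{equation}

The weights of $M(\lam)$ are bounded above. So lifting a homogeneous basis of $\overline M$ gives a surjection $\pi:S\otimes\overline M\to M(\lam)$, which is bijective if and only if $M(\lam)$ is free. In a dominant weight $\mu$, the source and the target of $\pi$ have graded dimensions
\[\sum_{\zeta\in X_+,\ \zeta\geq\mu}\grdim\overline M_\zeta\qquad\text{and}\qquad\tilK_{\lam,\mu}.\]
If $\pi$ is bijective, then \eqref{eq:KA} gives $\grdim\overline M_\mu=\tilA_{\lam,\mu}$. This is the second claim.

Assume now that no fork lies below $\lam$. Then the same equality holds by \eqref{eq:generators}, Proposition~\ref{prop:F} and Theorem~\ref{thm:koszul}. So $\pi$ is bijective in every dominant weight. For an arbitrary $\nu\leq\lam$, multiplication by $x^{\nu^*-\nu}$ identifies the components of weights $\nu^*$ and $\nu$, in the source as well as in the target. Thus $\pi$ is bijective.
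\end{proof}

\subsection{Shells}

\begin{theorem}\label{thm:shells}
For every $\lam\in X_+$ we have $\undH_\lam=\sum_{\mu\leq\lam}\hatA_{\lam,\mu}(q)\,\hatN_\mu$.
\end{theorem}

\begin{proof}
If $\mu$ is a fork and $\nu=\mu+\alpha_\ell$, then $\mu_b=1$ and $\nu_b=0$. So these pairs $\{\mu,\nu\}$ are pairwise disjoint, $\nu$ is not a fork, and $\hatN_\mu=\bfN_\mu$. By Theorem~\ref{thm:atoms} and \eqref{eq:hatN},
\begin{align*}
\hatA_{\lam,\nu}\hatN_\nu+\hatA_{\lam,\mu}\hatN_\mu&=A_{\lam,\nu}(\bfN_\nu-q\bfN_\mu)+(A_{\lam,\mu}+qA_{\lam,\nu})\bfN_\mu\\
&=A_{\lam,\nu}\bfN_\nu+A_{\lam,\mu}\bfN_\mu .
\end{align*}
If a weight $\zeta$ belongs to no such pair, then $\hatA_{\lam,\zeta}\hatN_\zeta=A_{\lam,\zeta}\bfN_\zeta$. We conclude by \eqref{eq:intro}.
\end{proof}

\begin{example}
In type $D_4$, let $\lam=\varpi_1+\varpi_3+\varpi_4$. Formula \eqref{eq:kostant} gives $K_{\lam,2\varpi_j}=q+q^2+q^3$ for $j=1,3,4$, and $K_{\lam,\varpi_2}=q+3q^2+2q^3+q^4$. Hence
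\[A_{\lam,2\varpi_j}=q+q^2,\qquad A_{\lam,\varpi_2}=q-q^3 .\]
With $\ell=1$ we have the shell $\hatN_{2\varpi_1}=\bfN_{2\varpi_1}-q\bfN_{\varpi_2}=\bfH_{2\varpi_1}$. The coefficient at the fork $\varpi_2$ becomes $\hatA_{\lam,\varpi_2}=q+q^2$.
\end{example}

\subsection{Preatoms}

In type $C_2$, the preatoms of \cite{PT} come from a weight-preserving embedding of the crystal of $V(\lam)$ into that of $V(\lam+\theta)$. The map $\tau$ below is a linear counterpart of this embedding, defined in all types.

\begin{theorem}\label{thm:preatoms}
Assume that $\frg$ has rank at least two. Then $\hatA_{\lam+\theta,\mu}-q\,\hatA_{\lam,\mu}\in\bbN[q]$ for all $\lam,\mu\in X_+$.
\end{theorem}

\begin{proof}
Write $\calO=\calO_{F(\mu)}$. The element $\sum_{\alpha>0}e_\alpha\otimes x_\alpha\in\frg\otimes\bbC[\frn]$ is the inclusion of $\frn$ in $\frg$, so it is $\frb$-invariant of degree one. Together with the Cartan product $\frg\otimes V(\lam)\to V(\lam+\theta)$, it defines an $\calO$-linear map of $\frb$-modules
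\[\tau:V(\lam)\otimes\calO\to V(\lam+\theta)\otimes\calO\]
which raises the degree by one. It suffices to show that $\tau$ is injective.

With the Cartan product, $\bigoplus_\zeta V(\zeta)$ is the ring of regular functions on the base affine space, hence a domain. So $\tau$ is injective on the fibre at every closed point $y\neq0$ of $\operatorname{Spec}\calO$. A map of free modules of finite rank that is injective on a fibre is split injective near that point. Thus $\ker\tau$ is supported at the origin, and each of its elements is killed by a power of $x_\theta$. But $\theta$ is not simple, so the variable $x_\theta$ does not occur in the relations of $\calO$ and is not a zero divisor. Hence $\ker\tau=0$.
\end{proof}

Theorems~\ref{thm:shells} and~\ref{thm:preatoms} together prove Theorem~\ref{thmB}.

\subsection{Charge statistics}

Let $\calB(\lam)$ be the crystal of $V(\lam)$ and let $\calB(\lam)_+$ be its subset of elements of dominant weight. A \emph{charge} is a function $c:\calB(\lam)_+\to\bbN$ with $K_{\lam,\mu}(q)=\sum_{\wt(T)=\mu}q^{c(T)}$ for all $\mu\in X_+$.

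Let $\Pi(\nu)$ be the set of weights of $V(\nu)$. As in \cite{PT}, a subset of $\calB(\lam)$ is an \emph{atom} if $\wt$ maps it bijectively onto some $\Pi(\nu)$. We call it a \emph{shell} if $\wt$ maps it bijectively onto $\Pi(\mu+\alpha_\ell)\setminus\Pi(\mu)$ for some fork $\mu$.

\begin{corollary}\label{cor:charge}
Let $c$ be any charge on $\calB(\lam)_+$. There is a partition of $\calB(\lam)$ into $W$-stable atoms and shells, and a function $d:\calB(\lam)\to\bbN$ constant on each of them, such that
\[c(T)=\langle\lam-\wt(T),\rho^\vee\rangle-d(T)\qquad\text{for all }T\in\calB(\lam)_+.\]
No shells occur unless $\frg$ has type $D$ or $E$.
\end{corollary}

\begin{proof}
Define $d$ on $\calB(\lam)_+$ by the displayed formula. For each pair $(\nu,k)$, take as many empty boxes of type $(\nu,k)$ as the coefficient of $q^{\hgt(\lam-\nu)-k}$ in $\hatA_{\lam,\nu}$. Fix $\mu\in X_+$ and $k$. By Theorem~\ref{thm:shells}, the number of elements $T$ with $\wt(T)=\mu$ and $d(T)=k$ equals the number of boxes of a type $(\nu,k)$ such that $\bfH_\mu$ occurs in $\hatN_\nu$. Put one such element in each such box.

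The stabilizer of $\mu$ is generated by simple reflections, and these fix the elements of weight $\mu$ in the crystal. So each $W$-orbit in $\calB(\lam)$ maps bijectively onto an orbit of weights. Saturating the boxes under $W$ therefore gives the required partition.
\end{proof}

\section{Negative coefficients at forks}

In this section $\frg$ has type $D$ or $E$. For a fork $\mu$, let $\beta_1,\beta_2,\beta_3$ be the covers whose supports contain the neighbours $j_1,j_2,j_3$ of $b$. We put
\[\sigma=\beta_1+\beta_2+\beta_3,\qquad\mu^\sharp=\mu+\sigma+\alpha_b,\qquad Y=\supp(\sigma)\cup\{b\}.\]
By Lemma~\ref{lem:covers} we have $\mu^\sharp-\mu=\alpha_Y$. Let $C'$ be the set of covers whose support meets $Y$. It consists of $\beta_1,\beta_2,\beta_3$ and possibly $\alpha_b$.

\begin{lemma}\label{lem:forkformula}
The weight $\mu^\sharp$ is dominant and $\mu^\sharp_b=0$. If $\lam\geq\mu$ is dominant and $\supp(\lam-\mu)\subset Y$, then $\tilA_{\lam,\mu}=\Sigma_1+\Sigma_2$, where
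\[\Sigma_1=\sum_{J\subset C'}(-1)^{|J|}\tilK_{\lam,\mu+\beta_J},\qquad\Sigma_2=\tilK_{\lam,\mu+\sigma}-\tilK_{\lam,\mu^\sharp}.\]
\end{lemma}

\begin{proof}
We have $\mu^\sharp_b=1-3+2=0$. The node $j_k$ is an end of the path $\supp(\beta_k)$, so $\langle\beta_k+\alpha_b,\alpha_{j_k}^\vee\rangle\geq0$. At the other nodes of that arm, $\mu^\sharp$ has the same coordinates as $\mu+\beta_k$. Hence $\mu^\sharp$ is dominant. Since $(\mu+\sigma)_b=-2$, Lemma~\ref{lem:star}(2) gives $(\mu+\sigma)^*=\mu^\sharp$.

Now apply Lemma~\ref{lem:inclexcl} to $C(\mu)$. The terms with $J\not\subset C'$ vanish, because $\mu+\beta_J\not\leq\lam$. Let $J\subset C'$ be different from $\{\beta_1,\beta_2,\beta_3\}$. Then either $\mu+\beta_J=\mu^\sharp$, or $J$ omits some $\beta_k$ and Proposition~\ref{prop:key} applies. In both cases $\mu+\beta_J$ is almost dominant, so we may drop the star by Lemma~\ref{lem:almost}(2). The correction $\Sigma_2$ accounts for the one remaining term.
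\end{proof}

\begin{proposition}\label{prop:neg1}
For every fork $\mu$ we have $\tilA_{\mu^\sharp,\mu}\equiv-t\pmod{t^2}$.
\end{proposition}

\begin{proof}
Let $\lam=\mu^\sharp$. For $U\subset Y$, let $e(U)$ be the number of edges of the diagram inside $U$, and let $z(U)$ be the number of $i\in U$ with $\lam_i=0$. Modulo $t^2$, only the identity and the simple reflections $s_i$ with $\lam_i=0$ contribute to \eqref{eq:kostant}. Thus
\[\tilK_{\lam,\lam-\alpha_U}\equiv1+(e(U)-z(U))\,t\pmod{t^2}.\]
Taking $U=\{b\}$ and $U=\emptyset$, we get $\Sigma_2\equiv-t$.

In $\Sigma_1$ we have $U=Y\setminus\supp(\beta_J)$. Whether a given node or edge lies in this set depends on the membership in $J$ of at most two elements of $C'$. As $|C'|\geq3$, the alternating sum cancels and $\Sigma_1\equiv0$.
\end{proof}

\begin{proposition}\label{prop:neg2}
Let $\lam\in X_+$ and $c=\lam_b+1$. Suppose that $m_1,m_2,m_3$ are positive integers with
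\[m_1+m_2+m_3=c+2\qquad\text{and}\qquad 2m_k\leq\lam_{j_k}+c\quad(k=1,2,3).\]
Then $\mu=\lam-c\alpha_b-\sum_km_k\alpha_{j_k}$ is a fork, and $\tilA_{\lam,\mu}\equiv-t^c\pmod{t^{c+1}}$. Such integers exist whenever $\lam_b\geq5$.
\end{proposition}

\begin{proof}
The last claim holds because $3\lfloor c/2\rfloor\geq c+2$ for $c\geq6$.

We have $\mu_b=1$ and $\mu_{j_k}=\lam_{j_k}+c-2m_k\geq0$. The coordinates of $\mu$ at distance two from $b$ are positive, and the remaining ones are those of $\lam$. So $\mu$ is a fork with $\beta_k=\alpha_{j_k}$, and Lemma~\ref{lem:forkformula} applies with $Y$ of type $D_4$.

For $\eta$ supported on $Y$, let $\inn(\eta)$ be its coefficient at $\alpha_b$, and let $\out(\eta)=\hgt(\eta)-\inn(\eta)$. For a set $D$ of simple roots, let $\calP_D(\eta)$ be the contribution to $\calP(\eta)$ of the partitions with no part in $D$. A simple part contributes the factor $1$ to $\calP$. So inclusion--exclusion in \eqref{eq:kostant} gives
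\begin{align*}
\Sigma_1&=\sum_w\sgn(w)\,t^{\hgt(\epsilon_w)}\,\calP_{C'}(\lam-\mu-\epsilon_w),\\
\Sigma_2&=\sum_w\sgn(w)\,t^{\hgt(\epsilon_w)}\,\calP_{\{\alpha_b\}}(\eta-\epsilon_w),\qquad\eta=\lam-\mu-\sigma .
\end{align*}
In every non-zero term, $\epsilon_w$ and all the parts are supported on $Y$.

A part $\gamma$ allowed in $\Sigma_1$ has $\inn(\gamma)\geq1$, so $\hgt(\gamma)-1\geq\out(\gamma)$. Hence every exponent of $t$ in $\Sigma_1$ is at least $\out(\lam-\mu)=c+2$.

We have $\inn(\eta)=c$ and $\out(\eta)=c-1$. A part $\gamma$ allowed in $\Sigma_2$ is a positive root of $D_4$ other than $\alpha_b$, so $\out(\gamma)\geq\max(1,\inn(\gamma))$. In particular $\hgt(\gamma)-1\geq\inn(\gamma)$, and every exponent in the term of $w$ is at least $c+\out(\epsilon_w)$. Modulo $t^{c+1}$ we are left with those $w$ for which $\epsilon_w$ is a multiple of $\alpha_b$, namely $w=1$ and $w=s_b$.

For $w=1$ there is no allowed partition, since $\out(\eta)<\inn(\eta)$. For $w=s_b$ we have $\epsilon_w=c\alpha_b$. Then $\eta-\epsilon_w=\sum_k(m_k-1)\alpha_{j_k}$ has exactly one partition, and its parts are simple. This term equals $-t^c$.
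\end{proof}

This completes the proof of Theorem~\ref{thmA}. Theorem~\ref{thmC} follows from Theorem~\ref{thm:free} and Proposition~\ref{prop:neg1}.

\section{Atoms in affine type \texorpdfstring{$A$}{A}}

Now let $\frg=\widehat{\mathfrak{sl}}_n$ with $n\geq2$. We index the simple roots by the integers modulo $n$, and write $\delta$ for their sum. Let $\lam$ be a dominant integral weight of positive level.

The affine Kostka--Foulkes polynomials are given by \eqref{eq:kostant}, where a root of multiplicity $m$ may be used as a part in $m$ colours. Intervals in the dominance order are finite, so \eqref{eq:KA} still defines the atomic polynomials. We take $\frn^*$ to be the restricted dual and $\bbC[\frn]$ to be its symmetric algebra. Cohomology is computed by the complex $\bigwedge\frn^*\otimes E$, whose weight spaces are finite-dimensional.

Slofstra \cite{Slo} proved that, for an affine Kac--Moody algebra and dominant weights $\mu\leq\lam$, one has
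\[H^k(\frb,\mathfrak h;V(\lam)\otimes\bbC[\frn]\otimes\bbC_{-\mu})=0\qquad\text{for }k>0.\]
These are our groups $\sfH^k_\mu$, and the complex is zero in weights $\mu\not\leq\lam$. So Theorem~\ref{thm:broer} remains true.

\begin{theorem}\label{thm:affine}
Let $\frg=\widehat{\mathfrak{sl}}_n$ and let $\lam$ be dominant of positive level. Then $M(\lam)$ is a free $S$-module, and $A_{\lam,\mu}(q)\in\bbN[q]$ for every dominant $\mu\leq\lam$.
\end{theorem}

\begin{proof}
We define almost dominance using the positive real roots, and we define $\nu^*$ for those $\nu$ that lie below some dominant weight. The proofs of Lemmas~\ref{lem:star}, \ref{lem:disjoint}, \ref{lem:inclexcl} and~\ref{lem:almost}, and of Theorem~\ref{thm:koszul}, then apply unchanged. So does the proof of Theorem~\ref{thm:free}, once we know that $C(\mu)$ is good for every dominant $\mu\leq\lam$.

Let $\beta\in C(\mu)$. The weight $\mu+\delta$ is dominant, so $\beta\leq\delta$ by Lemma~\ref{lem:disjoint}. Since the supports are disjoint, we have $\beta_J=\sum c_i\alpha_i$ with $c_i\in\{0,1\}$ for every $J\subset C(\mu)$. In particular $(\mu+\beta_J)^*$ is defined, and so is $(\mu+\alpha_i)^*$.

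Every positive real coroot has the form $\gamma^\vee=\alpha_i^\vee+\alpha_{i+1}^\vee+\dots+\alpha_j^\vee$ for some integers $i\leq j$. Hence
\[\langle\beta_J,\gamma^\vee\rangle=(c_i-c_{i-1})+(c_j-c_{j+1})\geq-2 .\]
If $\langle\mu,\gamma^\vee\rangle\geq1$, it follows that $\langle\mu+\beta_J,\gamma^\vee\rangle\geq-1$. If $\langle\mu,\gamma^\vee\rangle=0$, then $\langle\beta,\gamma^\vee\rangle\geq0$ for every cover $\beta$, because $\mu+\beta$ is dominant. In both cases the required inequality holds, so $C(\mu)$ is good.
\end{proof}

\end{document}
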